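\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tilt}{\mathsf{T}}
\newcommand{\alt}{\mathsf{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
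\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The scheme-theoretic Humphreys conjecture in type $A$]{A short proof of the
scheme-theoretic Humphreys conjecture in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achar and Hardesty that the scheme-theoretic
Humphreys conjecture, in both its relative and its traditional form, holds for
$\mathrm{GL}_N$ in characteristic $p>N$. For each nilpotent orbit, a direct calculation
shows that the ideal of its closure annihilates the cohomology of one simple tilting
module. Arguments with characters then extend this to all the relevant tilting modules.
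The proof uses no derived equivalences, co-$t$-structures, or quantum groups, and it
does not assume the set-theoretic conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=\mathrm{GL}_N$ over an algebraically closed field $\bk$ of characteristic $p>N$.
The cohomology ring of its Frobenius kernel $G_1$ is the ring of functions on the
nilpotent cone $\cN$ \cite{aj,fp}. A finite-dimensional $G$-module $M$ therefore
determines two ideals of $\bk[\cN]$, the annihilators of $\Ext^\bullet_{G_1}(M,M)$ and of
$H^\bullet(G_1,M)$. The subject of this paper is the computation of these ideals for
indecomposable tilting modules.

Humphreys \cite{hum} predicted that the first ideal cuts out the closure of the nilpotent
orbit attached to the Kazhdan--Lusztig cell of the highest weight. The \emph{relative}
version of his conjecture concerns the second ideal. Hardesty \cite{hardesty} proved the
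set-theoretic prediction in type $A$. Achar and Hardesty
\cite[Theorem~7.6 and Corollary~7.7]{ah} then proved the \emph{scheme-theoretic Humphreys
conjecture} for $G$: in both versions, the annihilator is exactly the ideal of the reduced
orbit closure. For other groups, see \cite{ahr,ah2} and the survey \cite{ar-icm}.

The proof in \cite{ah} passes through the derived equivalences of \cite{ar} for all
singular blocks. It builds co-$t$-structures on categories of coherent sheaves and of dg
modules, and compares two families of functors between these categories. It also relies on
the modular Lusztig--Vogan bijection, on the lower bound for supports from \cite{ahr}, and
(for the traditional form) on Hardesty's theorem.

We prove the same theorem (Theorem~\ref{thm:main}) without any of these ingredients. The
categorical results of \cite{ah} are bypassed, not reproved. Our inputs are standard
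material from Jantzen's book \cite{jantzen}, a vanishing theorem of Mehta and van der
Kallen \cite{mvdk}, and Greene's theorem on finite posets \cite{greene}. Cells appear only
when the answer is translated into the language of the conjecture.

The idea is as follows. Fix an orbit $C$, and consider the span $\cK$ of the characters of
the tilting modules $M$ such that the ideal of $\ol C$ kills $\Ext^\bullet_{G_1}(M,M)$. We
find one such module, whose highest weight is a $p$-core, by inducing from the Steinberg
module of a Levi subgroup. Next, the space of characters of $G$ is
$\bigwedge^N\Q[t^{\pm1}]$, and for formal reasons $\cK$ is stable under $\bigwedge^N g$ for
every $\Q[t^{\pm p}]$-linear operator $g$. One character thus produces a large explicit
subspace of $\cK$. Its leading terms give the scheme-theoretic upper bound on supports. The
same subspace accounts for the Euler characteristics of equivariant sheaves on $\ol C$,
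modulo smaller orbits, and this forces the annihilators to be prime. Once they are known to
be prime, restriction to Levi subgroups identifies them.

Several of these steps have antecedents. The d\'evissage along Richardson resolutions in
Lemma~\ref{lem:devissage}, and its combination with a triangularity argument, are adapted
from \cite[\S7.2]{ah}. Lemma~\ref{lem:steinberg} is a variant of calculations in
\cite{bnpp,ar}. The Lie algebra action in Proposition~\ref{prop:span} is the familiar one
that comes from translation functors (see \cite{cr}). Levi subgroups are used for lower
bounds in \cite{ostrik,hardesty}. The argument for Corollary~\ref{cor:prime} is the one
that produces Duflo involutions in rigid monoidal categories (cf.~\cite[Appendix~A]{ceo}).

\subsection*{Contents}

Section~\ref{sec:background} fixes notation and states the classical facts that we use.
Section~\ref{sec:upper} constructs the subspace of $\cK$ mentioned above, and
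Section~\ref{sec:euler} shows that the annihilators are prime. The theorem is stated and
proved in Section~\ref{sec:hum}.

\section{Background and notation}
\label{sec:background}

The case $N=1$ is trivial, so we assume that $N\ge2$. In particular, $p$ is odd.

\subsection{Weights and characters}

Let $T\subset B\subset G$ be the diagonal and the lower triangular matrices. Let $W=S_N$,
$\bX=\Z^N$, and $\rho=(N-1,\dots,1,0)$. The positive roots $\Phi^+$ are opposite to the
roots of $B$, so the set $\bX^+$ of dominant weights consists of the weakly decreasing
sequences. We write $\eta\le\mu$ if $\mu-\eta$ is a sum of positive roots, and $|\mu|$ for
the Euclidean norm. Two weights $\eta,\mu$ are \emph{linked} if the entries of $\eta+\rho$
and of $\mu+\rho$ have the same sum and the same multiset of residues modulo $p$.

The group $W\ltimes\bX$ acts on $\bX$ by $(v,\xi)\cdot_p\mu=v(\mu+\rho+p\xi)-\rho$. For
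$\xi\in\bX$, let $w_\xi$ be the shortest element of the coset $W(1,\xi)$, and put
$\mu_\xi=w_\xi\cdot_p0$. Thus $\mu_\xi+\rho$ is the decreasing rearrangement of
$\rho+p\xi$.

Let $A=\Q[\bX]=\Q[t_1^{\pm1},\dots,t_N^{\pm1}]$, and let $F\mapsto F^{(1)}$ be the
substitution $t_i\mapsto t_i^p$. Define
\[
\alt:A\to A^W,\qquad
\alt(F)=\frac{\sum_{w\in W}\sgn(w)\,wF}{\sum_{w\in W}\sgn(w)\,t^{w\rho}},
\qquad\text{and}\qquad \chi(\mu)=\alt(t^{\mu+\rho}).
\]
For every $\mu\in\bX$, the Euler character of $R\Ind_B^G\mu$ is $\chi(\mu)$. Let $(\,,)$ be
the bilinear form on $A$ for which the monomials are orthonormal. Let $\la\,,\ra$ be the
form on $A^W$ for which the $\chi(\mu)$ with $\mu\in\bX^+$ are orthonormal. For $f\in A^W$
and $\mu\in\bX$, the definitions give
\begin{equation}\label{eqn:forms}
\la f,\chi(\mu)\ra=\sum_{w\in W}\sgn(w)\,(f,t^{\mu+\rho-w\rho})
=\Big(f,\ t^\mu\prod_{\alpha\in\Phi^+}(1-t^\alpha)\Big).
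\end{equation}
If $V$ and $M$ are finite-dimensional $G$-modules, then $\Ext^\bullet_G(V,M)$ has finite
total dimension, and its Euler characteristic is $\la\ch V,\ch M\ra$
(see \cite[II.4.10, II.4.13]{jantzen}).

Let $\tilt(\mu)$ be the indecomposable tilting module of highest weight $\mu\in\bX^+$.
Tilting modules are closed under tensor products, duals, direct summands, and restriction to
Levi subgroups, and they have no higher extensions with one another
\cite[II.4.24, II.E]{jantzen}. We have
\begin{equation}\label{eqn:tri}
\ch\tilt(\mu)=\chi(\mu)+\sum_\eta m_\eta\,\chi(\eta),
\end{equation}
where $\eta$ runs over the dominant weights $\eta<\mu$ linked to $\mu$. These satisfy
$|\eta+\rho|<|\mu+\rho|$. The $\ch\tilt(\mu)$ form a basis of $A^W$, which we call the
\emph{tilting basis}.

\subsection{Nilpotent orbits}

For a partition $\lambda$ of $N$, let $P_\lambda=L_\lambda\ltimes U_\lambda\supset B$ be
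the parabolic subgroup with diagonal blocks of sizes $\lambda_1,\lambda_2,\dots$, and let
$\fn_\lambda$ be the Lie algebra of $U_\lambda$. Let $W_\lambda$ and $\Phi_\lambda^+$ be
the Weyl group and the positive roots of $L_\lambda$, and set
\[
\rho_\lambda=(\lambda_1-1,\dots,1,0,\ \lambda_2-1,\dots,1,0,\ \dots),\qquad
d_\lambda=\prod_{\alpha\in\Phi^+_\lambda}(1-t^\alpha).
\]
Let $C_\lambda\subset\cN$ be the orbit whose Jordan type is the \emph{transpose}
$\lambda^\tr$, and let $\cI_\lambda\subset\bk[\cN]$ be the prime ideal of
$\ol{C_\lambda}$. We have $C_\lambda\subset\ol{C_\nu}$ if and only if $\nu\unlhd\lambda$ in
the dominance order.

The action map $\pi_\lambda:G\times^{P_\lambda}\fn_\lambda\to\ol{C_\lambda}$ is proper and
surjective. It is an isomorphism over $C_\lambda$, with inverse given by the flag of images
of the powers of a matrix. Mehta and van der Kallen \cite{mvdk} proved that it is a rational
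resolution. In particular,
\begin{equation}\label{eqn:mvdk}
R^i\Ind_{P_\lambda}^G\bk[\fn_\lambda]
=H^i(G\times^{P_\lambda}\fn_\lambda,\mathcal O)=0\qquad\text{for $i>0$.}
\end{equation}

\subsection{Cohomology of Frobenius kernels}
\label{ss:cohom}

Let $H$ be one of the groups above, with Lie algebra $\fh$. We identify $H/H_1$ with $H$
by the Frobenius map, and we write $V^{(1)}$ for the Frobenius twist of a module $V$. The
following facts are in \cite{aj,fp,fp2}; see also \cite[I.9, II.12]{jantzen}. There is a
spectral sequence, natural in $H$,
\begin{equation}\label{eqn:fp}
E_2^{2i,j}=\Sym^i(\fh^*)^{(1)}\otimes H^j(\fh,\bk)\ \Longrightarrow\ H^{2i+j}(H_1,\bk).
\end{equation}
If $H$ is $G$ or a Levi subgroup, the edge map identifies $H^\bullet(H_1,\bk)$ with the
coordinate ring of the nilpotent cone of $H$, placed in even degrees. By naturality,
restriction in cohomology corresponds to restriction of functions. For a
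finite-dimensional $G$-module $M$, the graded $G$-equivariant $\bk[\cN]$-module
$H^\bullet(G_1,M)$ is finitely generated.

Define
\[
\cJ(M)=\Ann\Ext^\bullet_{G_1}(M,M)=\{f\in\bk[\cN]\mid\id_M\otimes f=0\}.
\]
The second description shows that $\cJ(M)\subset\Ann H^\bullet(G_1,M)$, and that
\begin{equation}\label{eqn:J}
\cJ(M)\subset\cJ(M\otimes M'),\qquad \cJ(M\oplus M')=\cJ(M)\cap\cJ(M').
\end{equation}

\section{Tilting modules supported on an orbit closure}
\label{sec:upper}

In this section we fix a partition $\lambda$ with $m$ parts, and we drop the subscript from
$P$, $L$, $U$, and $\fn$. Let
\[
\cK_\lambda=\operatorname{span}_\Q\{\ch\tilt(\mu)\mid\cI_\lambda\subset\cJ(\tilt(\mu))\}.
\]
By \eqref{eqn:J}, this is an ideal of $A^W$. It is spanned by part of the tilting basis.
Therefore, \emph{if $\ch\tilt(\mu)$ occurs in the expansion of some element of
$\cK_\lambda$ in that basis, then $\cI_\lambda\subset\cJ(\tilt(\mu))$.}

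\subsection{A simple tilting module}

Let $\omega\in\bX$ be the weight whose entries in the $i$th block all equal $i-1$. Put
\[
y=p\rho_\lambda+\omega,\qquad E=\Ind_B^P(y-\rho).
\]
The weight $y-\rho$ has pairing $p-1$ with each simple coroot of $L$. So $E$ is a Steinberg
module for $L$, with $U$ acting trivially.

\begin{lem}\label{lem:steinberg}
There is an isomorphism of $P/P_1$-modules $\Ext^\bullet_{P_1}(E,E)\cong\bk[\fn]$ that sends
$\id_E\otimes f$ to $f|_\fn$ for every $f\in\bk[\cN]$.
\end{lem}

\begin{proof}
Let $B'=B\cap L$. By \cite[II.3.7, II.3.18]{jantzen}, we have
$E\cong\Ind_{B'_1}^{L_1}(y-\rho)$ over $L_1$, and $E^*\cong\Ind_{T_1}^{B'_1}(\rho-y)$ over
$B'_1$. The tensor identity gives isomorphisms of $P_1$-modules
\[
E\otimes E^*\cong\Ind_{T_1}^{L_1}\bk\cong\Ind_{T_1U_1}^{P_1}\bk.
\]
The invariants form a line, so after rescaling, $\id_E$ corresponds to the constant
function~$1$. Shapiro's lemma now identifies $\Ext^\bullet_{P_1}(E,E)$ with
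$H^\bullet(T_1U_1,\bk)=H^\bullet(U_1,\bk)^{T_1}$, and $\id_E\otimes f$ with the restriction
of $f$.

Take $T_1$-invariants in \eqref{eqn:fp} for $H=U$. For $j>0$, each weight of
$H^j(\fn,\bk)$ is a sum of $j$ distinct positive roots. Such a sum is nonzero, and its
entries have absolute value at most $N-1<p$, so it is not in $p\bX$. Only the row $j=0$
remains, and hence $H^\bullet(U_1,\bk)^{T_1}=\bk[\fn]$. By naturality of the edge map, $f$
restricts to $f|_\fn$. Finally, the maps $f\mapsto\id_E\otimes f$ and $f\mapsto f|_\fn$ are
surjective and $P/P_1$-equivariant, so our isomorphism is equivariant too.
\end{proof}

\begin{prop}\label{prop:core}
We have $\alt(t^y)\in\cK_\lambda$.
\end{prop}

\begin{proof}
The $i$th block of $y$ consists of the $\lambda_i$ smallest nonnegative integers congruent
to $i-1$ modulo $p$. Since $m<p$, the entries of $y$ are distinct. Write their decreasing
rearrangement as $\kappa+\rho$, with $\kappa\in\bX^+$. Suppose that $\eta\le\kappa$ is
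dominant and linked to $\kappa$. Then $\eta_N\ge\kappa_N=0$, so $\eta+\rho$ consists of
distinct nonnegative integers with the same residues and the same sum as the entries of $y$.
This forces $\eta=\kappa$. It follows that $S=\tilt(\kappa)$ is simple, with character
$\chi(\kappa)=\pm\alt(t^y)$. We must show that $\cI_\lambda\subset\cJ(S)$.

By Kempf vanishing for $L$, we have $R\Ind_P^GE\cong R\Ind_B^G(y-\rho)$. By the strong
linkage principle \cite[II.6.13]{jantzen}, each composition factor of the cohomology of this
complex has highest weight $\le\kappa$ and linked to $\kappa$, so it is $S$. Since
$\Ext_G^{>0}(S,S)=0$, the complex is a direct sum of shifts of $S$. It is nonzero, because
its Euler character is $\alt(t^y)$.

Let $f\in\cI_\lambda$ have cohomological degree $n$, and let
$\cA=\Ind_{G_1}^G\bk=\bk[G/G_1]$. By Shapiro's lemma, $f$ corresponds to a morphism
$\hat f:\bk\to\cA[n]$ in the bounded derived category of rational $G$-modules. One recovers
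$f$ by restricting $\hat f$ to $G_1$ and composing with evaluation at the identity. It is
therefore enough to show that $\id_S\otimes\hat f=0$. The tensor identity
\cite[I.4.8]{jantzen} is an isomorphism of functors
\[
(R\Ind_P^GE)\otimes({-})\cong R\Ind_P^G(E\otimes{-})
\]
on that derived category. Since a shift of $S$ is a summand of $R\Ind_P^GE$, we are reduced
to showing that $\id_E\otimes\hat f$ vanishes in $\Ext^n_P(E,E\otimes\cA)$.

Consider the Lyndon--Hochschild--Serre spectral sequence
\[
E_2^{i,j}=H^i\big(P/P_1,\ \Ext^j_{P_1}(E,E)\otimes\cA\big)\ \Longrightarrow\
\Ext_P^{i+j}(E,E\otimes\cA).
\]
We have $H^i(P,{-}\otimes\bk[G])\cong R^i\Ind_P^G$ by \cite[I.4.10]{jantzen}. So
Lemma~\ref{lem:steinberg} gives $E_2^{i,\bullet}\cong R^i\Ind_P^G\bk[\fn]$, which is zero
for $i>0$ by \eqref{eqn:mvdk}. Hence restriction to $P_1$ is an injective map
\[
\Ext^n_P(E,E\otimes\cA)\hookrightarrow\Ext^n_{P_1}(E,E)\otimes\cA .
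\]
The restriction of $\hat f$ to $G_1$ is a $G$-invariant element of
$H^n(G_1,\bk)\otimes\cA$. In other words, it is an equivariant map
$G/G_1\to H^n(G_1,\bk)$, with value $f$ at the identity. As $\cI_\lambda$ is $G$-stable,
this element lies in $\cI_\lambda\otimes\cA$. Functions in $\cI_\lambda$ vanish on $\fn$, so
by Lemma~\ref{lem:steinberg}, $\id_E\otimes\hat f$ restricts to zero on $P_1$. It is
therefore zero.
\end{proof}

\begin{rmk}
The corresponding role in \cite[\S6.1]{ah} is played by
$\mathrm{St}_I=\Ind_B^G((p-1)\varsigma_I)$, where $\varsigma_I$ is the sum of the
fundamental weights indexed by a set $I$ of simple reflections. That module is stated there
to be tilting, but this can fail. For $N=4$ and $I=\{s_1,s_3\}$, we have
$(p-1)\varsigma_I+\rho=(2p+1,p+1,p,0)$, and Jantzen's sum formula yields the nonzero
character $\alt(t^{(2p,p+1,p,1)})$. So $\mathrm{St}_I$ is not simple, and hence not tilting.
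This is why we work with the $p$-core $\kappa$.
\end{rmk}

\subsection{From one character to many}

\begin{prop}\label{prop:span}
The space $\cK_\lambda$ contains $\alt(t^{p\rho_\lambda}F)$ for all $F\in A^{W_\lambda}$. It
also contains $\alt(d_\lambda^{(1)}F)$ for all $F\in A$.
\end{prop}

\begin{proof}
Write $A=\Q[t^{\pm1}]^{\otimes N}$, and put $z=t^p$. Let $D$ be the algebra of
$\Q[z^{\pm1}]$-linear endomorphisms of $\Q[t^{\pm1}]$. The basis $1,t,\dots,t^{p-1}$
identifies $D$ with the $p\times p$ matrices over $\Q[z^{\pm1}]$. Let $e_{rs}$, for
$0\le r,s<p$, be the matrix units. For $g\in D$, let $g_i$ be the operator on $A$ that
applies $g$ to the $i$th factor, and let $\partial_g=g_1+\dots+g_N$. This operator commutes
with $W$, so it descends along the surjection $\alt$ to an operator on $A^W$. Since
$[\partial_g,\partial_h]=\partial_{[g,h]}$, the space
\[
\fs=\{g\in D\mid\partial_g\cK_\lambda\subset\cK_\lambda\}
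\]
is a Lie subalgebra of $D$ over $\Q$.

We claim that $\fs=D$. It contains multiplication by $t^k$ for each $k\in\Z$, because
$\partial_{t^k}$ is multiplication by $t_1^k+\dots+t_N^k$ and $\cK_\lambda$ is an ideal. The
operator $\partial_{e_{rr}}$ multiplies $\chi(\mu)$ by the number of entries of $\mu+\rho$
congruent to $r$ modulo $p$. By \eqref{eqn:tri}, it is diagonal in the tilting basis, so
$e_{rr}\in\fs$. Thus $\fs$ is a sum of simultaneous eigenspaces of the operators
$\ad e_{rr}$. For $r\ne s$, the element $z^ke_{rs}$ is an eigencomponent of $t^{r-s+kp}$, so
it lies in $\fs$. These elements, their brackets $z^k(e_{rr}-e_{ss})$, and the scalar
matrices $z^k$ span $D$. This proves the claim.

The operators $g_1,\dots,g_N$ commute. By Newton's identities, their product
$g^{\otimes N}$ is a polynomial in the power sums $\partial_g,\partial_{g^2},\dots$, so it
also preserves $\cK_\lambda$. Given $f_1,\dots,f_m\in\Q[t^{\pm1}]$, choose $g\in D$ with
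$g(t^{i-1})=f_i$ for $1\le i\le m$. By Proposition~\ref{prop:core}, $\cK_\lambda$ contains
\[
\alt(g^{\otimes N}t^y)=\alt\big(t^{p\rho_\lambda}\cdot
(f_1^{\otimes\lambda_1}\otimes\dots\otimes f_m^{\otimes\lambda_m})\big).
\]
Over $\Q$, symmetric tensors are spanned by tensor powers. So the elements
$f_1^{\otimes\lambda_1}\otimes\dots\otimes f_m^{\otimes\lambda_m}$ span $A^{W_\lambda}$, and
the first assertion follows.

By the Vandermonde identity, $d_\lambda^{(1)}$ is a unit times
$\Delta=\sum_{w\in W_\lambda}\sgn(w)\,t^{pw\rho_\lambda}$. The second assertion follows from
the first, since $\alt(\Delta F)=\alt\big(t^{p\rho_\lambda}\sum_{w\in W_\lambda}wF\big)$.
\end{proof}

\section{Euler characteristics}
\label{sec:euler}

\subsection{Sheaves on the nilpotent cone}

In this subsection, a \emph{sheaf} is a finitely generated graded $G$-equivariant
$\bk[\cN]$-module.

\begin{lem}\label{lem:devissage}
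Let $\cF$ be a sheaf supported set-theoretically in a closed $G$-stable subset
$Z\subset\cN$. There is an element $b\in\sum_{C_\lambda\subset Z}d_\lambda A$ with the
following property: for every finite-dimensional $G$-module $V$, the space
$\Ext_G^\bullet(V,\cF)$ has finite total dimension and Euler characteristic $(\ch V,b)$.
\end{lem}

\begin{proof}
We use induction on the number of orbits in $Z$, the empty case being trivial. If the
conclusion holds for two terms of a short exact sequence, it holds for the third. Some
product of ideals $\cI_\lambda$ with $C_\lambda\subset Z$ kills $\cF$. After filtering
$\cF$, we may therefore assume that $\cI_\lambda\cF=0$ for one such $\lambda$.

Let $P=P_\lambda$ and $\cF'=\bk[\fn_\lambda]\otimes_{\bk[\cN]}\cF$. The modules
\[
R^j\Ind_P^G\cF'=H^j(G\times^P\fn_\lambda,\ \pi_\lambda^*\cF)
\]
(with underived pullback) are sheaves, because $\pi_\lambda$ is proper, and they vanish for
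$j\gg0$. Recall that $\pi_\lambda$ is an isomorphism over $C_\lambda$. So those with $j>0$
are supported on $\ol{C_\lambda}\smallsetminus C_\lambda$, as are the kernel and cokernel of
$\cF\to\Ind_P^G\cF'$. The induction hypothesis applies to all of these. In view of the
spectral sequence
\[
\Ext^i_G(V,R^j\Ind_P^G\cF')\ \Longrightarrow\ \Ext_P^{i+j}(V,\cF')=\Ext_B^{i+j}(V,\cF'),
\]
it remains to find $b\in d_\lambda A$ such that $\Ext^\bullet_B(V,\cF')$ is
finite-dimensional with Euler characteristic $(\ch V,b)$ for all $V$.

The ring $\bk[\fn_\lambda]$ is polynomial, with generators of weights
$\alpha\in\Phi^+\smallsetminus\Phi^+_\lambda$. A finite $T$-equivariant graded free
resolution of $\cF'$ shows that
\[
\ch\cF'=F\prod_{\alpha\in\Phi^+\smallsetminus\Phi_\lambda^+}(1+t^\alpha+t^{2\alpha}+\cdots)
\qquad\text{for some $F\in A$.}
\]
For $\xi\in\bX$, the space $\Ext_B^\bullet(V,\xi)=\Ext^\bullet_G(V,R\Ind_B^G\xi)$ is
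finite-dimensional, with Euler characteristic $\la\ch V,\chi(\xi)\ra$. It vanishes unless
$\xi\le\eta$ for some weight $\eta$ of $V$ \cite[II.4.10]{jantzen}. The formula for
$\ch\cF'$ shows that such weights $\xi$ occur in only finitely many of the
(finite-dimensional) graded pieces of $\cF'$. Hence $\Ext_B^\bullet(V,\cF')$ is
finite-dimensional. By \eqref{eqn:forms}, its Euler characteristic is
\[
\Big(\ch V,\ \ch\cF'\prod_{\alpha\in\Phi^+}(1-t^\alpha)\Big)=(\ch V,d_\lambda F).\qedhere
\]
\end{proof}

\subsection{Tilting modules}

For $c\in A^W$ and $\xi\in\bX$, define linear forms on $A^W$ by
\[
\ell_c(f)=\la f^{(1)},c\ra,\qquad \delta_\xi(f)=(f,t^\xi).
\]
We write $\ell_M$ for $\ell_{\ch M}$. The form $\delta_\xi$ depends only on the orbit
$W\xi$, and the $\delta_\xi$ with $\xi\in-\bX^+$ are linearly independent. The entries of
$\rho$ are distinct modulo $p$, so \eqref{eqn:forms} gives
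\begin{equation}\label{eqn:ell}
\ell_{\chi(\mu)}=
\begin{cases}
\sgn(w)\,\delta_\xi&\text{if $\mu+\rho=w\rho+p\xi$ with $w\in W$ and $\xi\in\bX$,}\\
0&\text{if $\mu+\rho\notin W\rho+p\bX$.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:indep}
The form $\ell_{\tilt(\mu)}$ is zero unless $\mu=\mu_\xi$ for some $\xi\in-\bX^+$. The forms
$\ell_{\tilt(\mu_\xi)}$ with $\xi\in-\bX^+$ are linearly independent.
\end{lem}

\begin{proof}
By \eqref{eqn:tri} and \eqref{eqn:ell}, the form is zero unless $\mu=\mu_\xi$ for some
$\xi\in\bX$. Suppose that $\xi_i>\xi_{i+1}$ for some $i$. Let $s=(i\ \ i+1)\in W$, and let
$\varsigma=(1,\dots,1,0,\dots,0)$ with $i$ ones. The $i$th entry of $\rho-\varsigma+p\xi$
exceeds the next by a positive multiple of $p$, and the corresponding difference for
$\rho+p\xi$ is larger by $1$. So $\mu'=w_\xi\cdot_p(-\varsigma)$ is dominant, and the unique
wall of the alcove of $\mu_\xi$ that contains it is a lower wall. In this situation,
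$\tilt(\mu_\xi)$ is obtained by translating $\tilt(\mu')$ off the wall
\cite[II.E.11]{jantzen}. Its character is therefore a sum of terms
$\chi(u\cdot_p0)+\chi(us\cdot_p0)$ with $u\in W\ltimes\bX$ \cite[II.7.8]{jantzen}. Each such
term has the form $\pm\alt(t^{\rho+p\eta}+t^{s\rho+p\eta})$, and contributes
$\pm(\delta_\eta-\delta_\eta)=0$ by \eqref{eqn:ell}. This proves the first assertion.

Now let $\xi\in-\bX^+$. By \eqref{eqn:tri} and \eqref{eqn:ell}, $\ell_{\tilt(\mu_\xi)}$ is
$\pm\delta_\xi$ plus a combination of forms $\delta_\eta$ with $|\rho+p\eta|<|\rho+p\xi|$.
Sorting $\eta$ into increasing order leaves $\delta_\eta$ unchanged. By the rearrangement
inequality, it does not increase $|\rho+p\eta|$. We may thus take all $\eta$ in $-\bX^+$,
and the second assertion follows by triangularity.
\end{proof}

\begin{prop}\label{prop:prime}
Let $M$ be an indecomposable tilting module with $\ell_M\ne0$. Then there is a partition
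$\lambda$ such that $\cJ(M)=\Ann H^\bullet(G_1,M)=\cI_\lambda$.
\end{prop}

\begin{proof}
Let $Z$ be the support of $H^\bullet(G_1,M)$. Apply Lemma~\ref{lem:devissage} to the even
and odd parts of this module. We obtain elements $b_\lambda\in d_\lambda A$, for
$C_\lambda\subset Z$, such that for every finite-dimensional $V$, the second page of the
spectral sequence
\[
\Ext^i_G(V,H^j(G_1,M))\ \Longrightarrow\ \Ext_G^{i+j}(V^{(1)},M)
\]
has finite total dimension and Euler characteristic $\sum_\lambda(\ch V,b_\lambda)$. The
abutment has Euler characteristic $\ell_M(\ch V)$. Hence
$\ell_M=\sum_\lambda({-},b_\lambda)$.

Put $c_\lambda=\alt(t^\rho b_\lambda^{(1)})$. This lies in $\cK_\lambda$ by
Proposition~\ref{prop:span}, and $\ell_{c_\lambda}=({-},b_\lambda)$ by \eqref{eqn:ell}. Thus
$\ell_M=\sum_\lambda\ell_{c_\lambda}$. Expand each $c_\lambda$ in the tilting basis. By
Lemma~\ref{lem:indep}, $\ch M$ must occur in one of them. For that $\lambda$, we have
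\[
\cI_\lambda\subset\cJ(M)\subset\Ann H^\bullet(G_1,M)\subset\cI_\lambda,
\]
where the last inclusion holds because $C_\lambda\subset Z$.
\end{proof}

\begin{cor}\label{cor:prime}
For every indecomposable tilting module $M$, there is a partition $\lambda$ such that
$\cJ(M)=\cI_\lambda$.
\end{cor}

\begin{proof}
Write $M\otimes M^*=\bigoplus_iM_i$ with each $M_i$ indecomposable. Let
$\gamma_i:\bk\to M_i$ be the components of the coevaluation map. The identity of $M$ is the
sum of the compositions
\[
M\xrightarrow{\gamma_i\otimes\id}M_i\otimes M\hookrightarrow M\otimes M^*\otimes M
\xrightarrow{\id\otimes\mathrm{ev}}M.
\]
Since $\End_G(M)$ is local, one of them is invertible. For that $i$, the module $M$ is a
summand of $M_i\otimes M$. As $M_i$ is a summand of $M\otimes M^*$, we get
$\cJ(M)=\cJ(M_i)$ from \eqref{eqn:J}. Moreover $\gamma_i\ne0$, so
$\ell_{M_i}(1)=\dim\Hom_G(\bk,M_i)\ne0$. Now apply Proposition~\ref{prop:prime} to $M_i$.
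\end{proof}

\section{The scheme-theoretic Humphreys conjecture}
\label{sec:hum}

\subsection{Chains and antichains}

Fix $\mu\in\bX^+$, and put $x=\mu+\rho$. Define a partial order on $\{1,\dots,N\}$ by
\[
i\prec j\qquad\text{if and only if}\qquad x_i-x_j\ge p.
\]
By Greene's theorem \cite{greene}, there is a partition $\sigma=\sigma(\mu)$ of $N$ with the
following property for every $k$: the largest size of a union of $k$ chains is
$\sigma_1+\dots+\sigma_k$, and the largest size of a union of $k$ antichains is
$\sigma^\tr_1+\dots+\sigma^\tr_k$.

\begin{lem}\label{lem:chains}
If $\{1,\dots,N\}$ is a disjoint union of chains whose sizes form the partition $\nu$, then
$\cI_\nu\subset\cJ(\tilt(\mu))$.
\end{lem}

\begin{proof}
List the entries of $x$ chain by chain, longest chain first, with each chain in decreasing
order. The result is $p\rho_\nu+\eta$, where $\eta$ is weakly decreasing on each block. By
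Proposition~\ref{prop:span}, $\cK_\nu$ contains
\[
c=\sum_{\eta'\in W_\nu\eta}\alt(t^{p\rho_\nu+\eta'}).
\]
The term $\eta'=\eta$ is $\pm\chi(\mu)$. Since $\rho_\nu$ is strictly decreasing on each
block, the rearrangement inequality gives $|p\rho_\nu+\eta'|<|x|$ for all other terms. By
\eqref{eqn:tri}, $\ch\tilt(\mu)$ has coefficient $\pm1$ in the expansion of $c$ in the
tilting basis.
\end{proof}

By an \emph{interval} we mean a set of consecutive integers.

\begin{lem}\label{lem:antichains}
Suppose that $\{1,\dots,N\}$ is a disjoint union of intervals that are antichains, and that
their sizes form the partition $\nu$. Then every $f\in\cJ(\tilt(\mu))$ vanishes at some
nilpotent matrix $e$ of Jordan type $\nu$, which is independent of $f$.
\end{lem}

\begin{proof}
Let $L$ be the block diagonal subgroup given by the intervals. The restriction of
$\tilt(\mu)$ to $L$ is tilting and has $\mu$ as a maximal weight. So the indecomposable
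tilting $L$-module $V$ of highest weight $\mu$ is a summand of it. For $i<j$ in the same
interval, we have $0<x_i-x_j<p$. Thus $\mu$ lies in the fundamental alcove of $L$, and $V$
is a Weyl module. Its dimension is the product of $(x_i-x_j)/(j-i)$ over these pairs, which
is prime to $p$.

If $f\in\cJ(\tilt(\mu))$, then $\id_V\otimes f=0$ over $L_1$. Taking the trace, we find that
$(\dim V)f$ restricts to zero in $H^\bullet(L_1,\bk)$. By \S\ref{ss:cohom}, $f$ vanishes on
the nilpotent cone of $L$. Take $e$ to be a regular nilpotent element of that cone.
\end{proof}

\subsection{The main theorem}

Nilpotent orbits are in bijection with antispherical right Kazhdan--Lusztig cells
\cite{lus4,lx}. Following \cite{ah}, let $\bX_C$ be the set of $\xi\in\bX$ such that $w_\xi$
is in the cell attached to the orbit $C$, and let $\cC_p$ be the fundamental alcove.

In type $A$ the cells were determined by Shi and Lusztig \cite{shi,lus-a}. We use their
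description in the following form (see \cite[\S4]{hardesty}): if $\mu\in\bX^+$ lies in the
lower closure of $w_\xi\cdot_p\cC_p$, then
\begin{equation}\label{eqn:cells}
\xi\in\bX_C\qquad\text{if and only if}\qquad
\text{$C$ has Jordan type $\sigma(\mu)^\tr$.}
\end{equation}
(The description is often phrased using decreasing subsequences of an affine permutation.
These correspond to our chains, because $i\prec j$ holds exactly when a reflecting
hyperplane for the root $\epsilon_i-\epsilon_j$, $i<j$, separates $w_\xi\cdot_p\cC_p$ from
$\cC_p$.)

\begin{thm}\label{thm:main}
Let $G=\mathrm{GL}_N$ with $p>N$. Let $C\subset\cN$ be an orbit, let $\cI_{\ol C}$ be the
ideal of the reduced subscheme $\ol C$, and let $\xi\in\bX_C$.
\begin{enumerate}
\item If $\mu\in\bX^+$ lies in the lower closure of $w_\xi\cdot_p\cC_p$, then
\[
\Ann_{\bk[\cN]}\Ext^\bullet_{G_1}(\tilt(\mu),\tilt(\mu))=\cI_{\ol C}.
\]
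\item If $\xi\in-\bX^+$, then
\[
\Ann_{\bk[\cN]}H^\bullet(G_1,\tilt(w_\xi\cdot_p0))=\cI_{\ol C}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1)~By Corollary~\ref{cor:prime}, $\cJ(\tilt(\mu))=\cI_\lambda$ for some $\lambda$. By
\eqref{eqn:cells}, we must show that $\lambda$ equals $\sigma=\sigma(\mu)$.

Fix $k$, and choose $k$ disjoint (possibly empty) chains of total size
$\sigma_1+\dots+\sigma_k$. Adding singletons, we get a decomposition into chains, with sizes
$\nu$, say. By Lemma~\ref{lem:chains}, $\cI_\nu\subset\cI_\lambda$, that is,
$\nu\unlhd\lambda$. Therefore
\[
\sigma_1+\dots+\sigma_k\le\nu_1+\dots+\nu_k\le\lambda_1+\dots+\lambda_k.
\]
This holds for all $k$, so $\sigma\unlhd\lambda$.

Next, choose $k$ antichains whose union has the maximal size
$\sigma_1^\tr+\dots+\sigma_k^\tr$. Since $x$ is decreasing, the smallest interval containing
an antichain is again an antichain, so we may take them to be intervals. Order them by their
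left endpoints, and remove from each the union of the earlier ones. They are now disjoint
intervals with the same union. Adding singletons, we get a decomposition as in
Lemma~\ref{lem:antichains}, with sizes $\nu'$, say. By that lemma, $\ol{C_\lambda}$ contains
a matrix of Jordan type $\nu'$, that is, $\nu'\unlhd\lambda^\tr$. Comparing partial sums as
before, we obtain $\sigma^\tr\unlhd\lambda^\tr$, or $\lambda\unlhd\sigma$. Hence
$\lambda=\sigma$.

(2)~Let $M=\tilt(w_\xi\cdot_p0)$. By Lemma~\ref{lem:indep}, $\ell_M\ne0$. So
Proposition~\ref{prop:prime} gives $\Ann H^\bullet(G_1,M)=\cJ(M)$, and this is $\cI_{\ol C}$
by part~(1).
\end{proof}

\begin{rmk}
If one quotes the set-theoretic lower bound \cite[Theorem~9.3(1)]{ahr}, as is done in
\cite{ah}, then Section~\ref{sec:euler} and Lemma~\ref{lem:antichains} can be omitted.
Indeed, by Lemma~\ref{lem:chains}, $\cJ(\tilt(\mu))$ contains the sum of the $\cI_\nu$ over
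all decompositions into chains. This sum has zero set $\ol{C_{\sigma(\mu)}}$. It is a radical
ideal, because the orbit closures are simultaneously Frobenius split \cite{mvdk}.
\end{rmk}

\end{document}
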